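\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Finiteness of planar central configurations of five and six equal masses without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moczurad and Zgliczy\'nski proved by interval arithmetic that $n=5,6,7$ equal masses have finitely many planar central configurations. They also listed them and showed that each has an axis of symmetry. We give a self-contained proof of the finiteness for $n=5$ and $n=6$ that uses no machine computation. This is only a part of their theorem: the lists, the symmetry and the case $n=7$ are not obtained here.
\end{abstract}

\textbf{keywords:} central configurations, equal masses, finiteness, Puiseux series

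\section{Introduction}

A configuration of point masses is a \emph{central configuration} (CC) if the acceleration of every body is the same negative multiple of its position relative to the center of mass. Planar CCs are the shapes that can rotate rigidly under Newtonian attraction. We count them up to similarity, and ask whether finiteness for equal masses can be proved without searching the configuration space.

\subsection{The state of the art}

Finiteness for all positive masses is Smale's sixth problem \cite{Sm}. Hampton and Moeckel \cite{HM} solved it for $n=4$. Albouy and Kaloshin \cite{AK} solved it for $n=5$ outside a set of masses of codimension two, by sorting the degenerations of complex solutions into sixteen diagrams. Their exceptional set contains the equal masses.

Three recent preprints remove that set, all starting from the sixteen diagrams. Those of Tomar \cite{T} and of Chen and Tong \cite{CT5} are computer assisted. That of Liu and Liu \cite{LL}, the closest to the present work, uses a lower bound for the potential together with local analytic reductions. For $n=6$, Chang and Chen \cite{CC} enumerated diagrams by computer. Chen and Tong \cite{CT6} confine possible counterexamples to a proper algebraic set of masses, in the first part of an announced solution.

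For equal masses, Lee and Santoprete \cite{LS} found the isolated five-body CCs with computer assistance. Moczurad and Zgliczy\'nski \cite{MZ} obtained the complete lists for $n=5,6,7$, and the reflection symmetry of their members, by subdividing the configuration space into boxes.

\subsection{The main result}

\begin{theorem}\label{main}
For $n=5$ and $n=6$, the planar Newtonian $n$-body problem with equal masses has finitely many central configurations up to similarity.
\end{theorem}

\emph{This falls short of the main theorem of \cite{MZ}.} We do not prove finiteness for $n=7$, and for no $n$ do we prove the completeness of the list or the symmetry. For those statements we have no simpler proof. The gain is that the finiteness for $n=5,6$ can be checked by hand and depends on no earlier classification. We know of no previous proof for $n=6$ that avoids a computer.

Infinitely many CCs would give a complex curve of solutions with constant potential. At a pole of a mutual distance we group the bodies by the leading terms of their coordinates. For $n=5$, every possible grouping makes the potential too small for a real configuration. For $n=6$ one kind of pole survives. It forces all distances from the center of mass to be constant, and a short final argument rules this out.

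The complex coordinates, the constancy of the potential, and the strokes with their elementary rules come from \cite{AK}. Puiseux series were used for this problem in \cite{HM}. The exclusion of degenerations by a lower bound for the real potential is due to \cite{LL}. What we add is the grouping by positions, which replaces the diagrams, and the treatment of six bodies.

Section~\ref{s:eq} contains the equations and Section~\ref{s:bounds} the basic estimates. Poles are analyzed in Sections~\ref{s:large} and~\ref{s:small}. The proof is completed in Section~\ref{s:end}.

\section{Equations for central configurations}\label{s:eq}

Let $n\in\{5,6\}$ and let all masses be $1$. After a translation and a rescaling, a CC satisfies $q_i=\sum_{j\ne i}(q_i-q_j)/r_{ij}^3$, where $r_{ij}=|q_i-q_j|$. Regard $q_i$ as a complex number. Put $z_i=q_i$, $w_i=\bar q_i$, $z_{ij}=z_i-z_j$ and $w_{ij}=w_i-w_j$. Then
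\begin{equation}\label{sys}
z_i=\sum_{j\ne i}Z_{ij},\qquad w_i=\sum_{j\ne i}W_{ij},\qquad r_{ij}^2=z_{ij}w_{ij},
\end{equation}
where $Z_{ij}=z_{ij}/r_{ij}^3$ and $W_{ij}=w_{ij}/r_{ij}^3$. We study (\ref{sys}) with independent complex unknowns $z_i$, $w_i$ and $r_{ij}=r_{ji}\ne0$. Solutions that come from CCs are called \emph{physical}. The system is invariant under $(z,w)\mapsto(sz,w/s)$ and under exchange of $z$ and $w$. Every statement below may therefore be used with $z$ and $w$ exchanged.

\subsection{Some identities}

For any numbers $\xi_i$, antisymmetry gives
\begin{equation}\label{test}
\sum_i\xi_iz_i=\sum_{i<j}(\xi_i-\xi_j)Z_{ij}.
\end{equation}
In particular, for any set $J$ of bodies,
\begin{equation}\label{cut}
\sum_{i\in J}z_i=\sum_{i\in J,\,k\notin J}Z_{ik},\qquad\text{and}\qquad \sum_iz_i=0.
\end{equation}
Let $z_J,w_J$ be the means over $J$. Summing over pairs in $J$, put
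\[
U_J=\sum\frac1{r_{ij}},\qquad I_J=\frac1{|J|}\sum r_{ij}^2=\sum_{i\in J}(z_i-z_J)(w_i-w_J).
\]
Taking $\xi_i=w_i-w_J$ on $J$ and $\xi_i=0$ elsewhere gives
\begin{equation}\label{virial}
U_J=I_J-\sum_{i\in J,\,k\notin J}(w_i-w_J)Z_{ik}.
\end{equation}
For the set of all bodies we drop the index. Thus $U=I=\sum z_iw_i$.

\subsection{Moment of inertia and potential}

\begin{lemma}\label{low}
A physical solution has $U>5.8$ if $n=5$, and $U>8.2$ if $n=6$.
\end{lemma}
\pf We have $\frac32U=U+\frac12I=\sum_{i<j}\bigl(\frac1{2r_{ij}}+\frac1{2r_{ij}}+\frac{r_{ij}^2}{2n}\bigr)$. The inequality of means gives $U\ge\binom n2n^{-1/3}$. Hence $U^3\ge200$ for $n=5$ and $U^3\ge562.5$ for $n=6$. \qed

\begin{lemma}\label{curve}
If Theorem~\ref{main} fails, there is an irreducible algebraic curve $\mathcal C$ of solutions of (\ref{sys}) that contains infinitely many physical solutions and on which some $r_{ij}$ is not constant. On $\mathcal C$ the function $U=I$ is a constant $u$.
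\end{lemma}
\pf We use three standard facts \cite{BCR}: semialgebraic maps have semialgebraic images, they have semialgebraic sections over their images, and Zariski closure preserves dimension. Some $r_{ij}$ takes infinitely many values on the semialgebraic set of physical solutions, hence all values in an interval. Choose a section over this interval. The Zariski closure of its image is a curve, and we take a component containing infinitely many points of the image. On it, (\ref{test}) gives $dI=\sum r_{ij}^{-3}d(r_{ij}^2)=-2\,dU$. Since $I=U$, we get $dU=0$. \qed

From now on we assume that $\mathcal C$ exists. The number $u$ obeys Lemma~\ref{low}. A \emph{place} is a point of the smooth projective model of $\mathcal C$. A nonconstant rational function has a pole at some place and a zero at another.

\section{A priori bounds at a place}\label{s:bounds}

At a place, the coordinates are Laurent series in a local parameter $t$; we also allow fractional powers of $t$. Let $\tau=t^{-e}$ with rational $e>0$, and let $\deg f$ be the highest exponent of $\tau$ in $f$. We write $f=O(\tau^a)$ if $\deg f\le a$, $f=o(1)$ if $\deg f<0$, and $f\sim g$ if $\deg(f-g)<\deg f$. The limit of a bounded series is its constant term.

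With $x_{ij}=\deg z_{ij}$ and $y_{ij}=\deg w_{ij}$, every pair satisfies
\[
\deg r=\frac{x+y}2,\qquad \deg Z=-\frac{x+3y}2,\qquad \deg W=-\frac{3x+y}2,
\]
\[
ZW=r^{-4},\qquad Z/W^3=z^4 .
\]
Around any cycle of bodies the largest $x$ occurs at least twice, and so does the largest $y$.

A pair is \emph{close} if $r_{ij}=o(1)$. This is equivalent to $\deg Z_{ij}>x_{ij}$, and also to $\deg W_{ij}>y_{ij}$. Since $U$ is constant, there cannot be exactly one close pair. For a pair that is not close we put $c_{ij}=\lim r_{ij}^{-3}$, and call the pair \emph{linked} if $c_{ij}\ne0$.

\subsection{Estimates for three bodies}

\begin{lemma}\label{tri}
Suppose that $Z_{12}\sim Z_{23}\sim Z_{31}$. Then the three pairs have the same $x$ and the same $y$. Let $a_1,a_2,a_3$ be the leading coefficients of $z_{23},z_{31},z_{12}$.
\begin{itemize}
\item[(i)] For $i\ne j$, the ratio $a_i/a_j$ is a nonreal algebraic unit of modulus less than $62$.
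\item[(ii)] The sums $G_i=\sum_{j\le3,\,j\ne i}W_{ij}$ have the degree of $W_{12}$, and their leading coefficients are $\kappa a_i$ with $\kappa\ne0$.
\end{itemize}
\end{lemma}
\pf The three values of $x+3y$ agree. So both the largest and the smallest $x$ occur twice, and all three $x$ are equal.

Let $a_i'$ be the corresponding coefficients for $w$. Then $\sum a_i=\sum a_i'=0$, and $a_ia_i'^3$ does not depend on $i$. Cubing $\sum a_i'^3=3a_1'a_2'a_3'$ gives $(\sum1/a_i)^3=27/(a_1a_2a_3)$. Thus $s=a_i/a_j$ is a root of
\[
(s^2+s+1)^3+27s^2(s+1)^2=s^6+3s^5+33s^4+61s^3+33s^2+3s+1 .
\]
This polynomial is positive on $\mathbb R$ and monic with constant term $1$. With Cauchy's bound for the roots, this proves (i).

Next, $\sum G_i=0$ and $z_{13}G_1+z_{23}G_2=w_{12}Z_{12}+w_{23}Z_{23}+w_{31}Z_{31}$. The leading terms on the right cancel. Hence the coefficients of the $G_i$ in degree $\deg W_{12}$ are $\kappa a_i$ for some $\kappa$. If $\kappa=0$, then $W_{12}\sim W_{23}\sim W_{31}$, and $z^4=Z/W^3$ gives $a_1^4=a_2^4=a_3^4$. But three fourth roots of unity cannot sum to zero. \qed

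\begin{lemma}\label{three}
Let $(m_1,m_2,m_3)$ be $(\frac13,\frac13,\frac13)$ or $(\frac23,\frac16,\frac23)$. Let complex numbers satisfy $\sum a_k=\sum a_k'=0$ and $r_k^2=a_ka_k'\ne0$. Suppose that $(r_k^{-3}-m_k)a_k$ and $(r_k^{-3}-m_k)a_k'$ do not depend on $k$. Then $|\sum1/r_k|\le9\max m_k$.
\end{lemma}
\pf If $r_k^{-3}=m_k$ for all $k$, the claim is clear. Otherwise $a'$ is proportional to $a$, and we rescale so that $a'=a$. The hypothesis gives $\sum1/r_k=\sum m_ka_k^2$. It is therefore enough to show that $S=\sum|a_k|^2\le9$.

Reorder so that $|a_1|\ge|a_2|\ge|a_3|$. Then $2\,\mathrm{Re}(a_1\bar a_2)\le-|a_1|^2$. For every possible pair of weights it follows that
\[
|m_1a_1-m_2a_2|^2\ge(m_1^2+m_1m_2)|a_1|^2+m_2^2|a_2|^2\ge\tfrac19\bigl(|a_1|^2+2|a_2|^2\bigr)\ge\tfrac19S .
\]
Also $|a_1|\le2|a_2|$, so
\[
|m_1a_1-m_2a_2|\le|a_1|^{-2}+|a_2|^{-2}\le3/S+6/S .
\]
Hence $S^{3/2}\le27$. \qed

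\begin{lemma}\label{mid}
Suppose that no pair among bodies $1,2,3$ is close, that $z_{13}\sim-z_{23}$, and that $c_{13}=c_{23}=c$ with $2c_{12}+c=1$. Then $|\lim U_{\{1,2,3\}}|<2.8$.
\end{lemma}
\pf If $c=0$, the modulus is $2^{-1/3}$. Otherwise $\rho=\lim r_{23}^2/r_{13}^2$ is a cube root of unity, and
\[
r_{12}^2=\frac{z_{12}}{z_{13}}r_{13}^2-\frac{z_{12}}{z_{23}}r_{23}^2\sim2(1+\rho)r_{13}^2 .
\]
If $\rho=1$, then $c_{12}=\pm c/8$ and $|c|\le4/3$. The modulus is at most $\frac52(4/3)^{1/3}<2.8$. If $\rho\ne1$, then $(1+\rho)^3=-1$, so $2c_{12}/c$ is purely imaginary and $|c|<1$. The modulus is at most $2+2^{-1/2}$. \qed

\subsection{Rows and columns at a pole}

Suppose that some $r_{ij}$ has a pole at the place. Using $(z,w)\mapsto(sz,w/s)$ and the choice of $e$, we arrange that $\max x_{ij}=\max y_{ij}=1$. Since $\sum z_i=\sum w_i=0$, all $z_i$ and $w_i$ are $O(\tau)$. Let $\zeta_i,\omega_i$ be their coefficients of $\tau$. Then
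\[
\sum\zeta_i=\sum\omega_i=\sum\zeta_i\omega_i=0,
\]
where the last equality holds because $I$ is constant.

We call $(\zeta_i,\omega_i)$ the \emph{point} of body $i$. Bodies with the same $\omega$ form a \emph{row}, and bodies with the same $\zeta$ form a \emph{column}. There are at least two of each. A pair in different rows and different columns is \emph{far}. It has $\deg r=1$ and $\deg Z=\deg W=-2$.

\begin{lemma}\label{four}
The bodies occupy at least four distinct points.
\end{lemma}
\pf Some column has a nonzero sum of $\zeta$'s. By (\ref{cut}), a pair leaving it has $\deg Z\ge1$, hence $y\le-1$. So two distinct points share a row. Likewise, two share a column. If there are only three points, all far pairs join the same two of them. The terms in $\tau^2$ of $\sum r_{ij}^2=nu$ then cannot cancel. \qed

\begin{lemma}\label{out}
Suppose that $\Gamma=\{1,\dots,n-1\}$ is a row. Then $\zeta_n=0$. If at most one body of $\Gamma$ lies in the column of body $n$, then $u-I_\Gamma$ has a limit of modulus less than $1$.
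\end{lemma}
\pf We have $\omega_n=-(n-1)\omega_1\ne0$ and $0=\sum\zeta_i\omega_i=\zeta_n(\omega_n-\omega_1)$. In the second situation, body $n$ is far from all bodies except one, say $j$. So $w_n\sim W_{nj}$, $c_{nj}=(n-1)/n$ and $z_n\sim Z_{nj}$. Therefore $u-I_\Gamma=\frac n{n-1}z_nw_n\sim\frac n{n-1}r_{nj}^{-4}$, whose limit has modulus $(\frac{n-1}n)^{1/3}$. \qed

The next two sections prove the following.

\begin{theorem}\label{poles}
At a pole of some $r_{ij}$ we have $n=6$, no pair is close, and all $z_iw_i$ are bounded. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] some $z_iw_i$ tends to $0$;
\item[(b)] there is a set $V$ of two bodies such that $|\lim z_iw_i|=2^{-4/3}$ for $i\in V$, and $r_{ij}$ has a pole precisely when exactly one of $i,j$ is in $V$.
\end{itemize}
\end{theorem}

\section{Exclusion of large forces}\label{s:large}

Let $M$ be the largest degree among all $Z_{ij}$ and $W_{ij}$. In this section we show that $M>1$ is impossible. Every case ends in a contradiction, either directly or with Lemma~\ref{low}.

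We may assume that $M$ is attained by some $Z_{ij}$. A pair with $\deg Z_{ij}=M$ is a \emph{stroke}. Since $M$ exceeds the degree of every $z_i$, strokes obey three rules.
\begin{itemize}
\item[(S1)] Each end of a stroke lies on a second stroke. A stroke has $x+3y=-2M$ and $y\le x$.
\item[(S2)] If the strokes $ij$ and $jk$ have the same $x$, then $ik$ is a stroke with that $x$, by the maximality of $M$. So the strokes with a given $x$ form disjoint complete graphs, called \emph{cells}.
\item[(S3)] On a cycle of strokes, the largest and the smallest $x$ each occur at least twice. In particular, a triangle of strokes lies in one cell.
\end{itemize}
As $x\le1<M$, every stroke is close and lies in a row. The strokes therefore form one triangle, two triangles, or one connected graph on $4$ to $n-1$ bodies.

Given a cell $C$ with degrees $x,y$, let $\mu=-(3x+y)/2$ be the degree of its $W$'s. Then $\mu>y$ and $\mu>-x$. Write $f\approx g$ if $\deg(f-g)<\mu$. Since $3\deg W=\deg Z-4\deg z$, a pair with $x_{ik}\ge x$ has $W_{ik}\approx0$, unless it is a stroke with $x_{ik}=x$. We say that $k$ is \emph{attached} to $i\in C$ if $x_{ik}<x$. A body is attached to at most one member of $C$.

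\begin{lemma}\label{att}
Let $C$ be a cell of two bodies, or a cell of three bodies that satisfies the hypothesis of Lemma~\ref{tri}. Then at most one member of $C$ has no body attached to it.
\end{lemma}
\pf Put $G_i=\sum_{l\in C\setminus\{i\}}W_{il}$. If nothing is attached to $i$ or to $j$, then $w_{ij}\approx G_i-G_j$. The right side has degree $\mu$, by Lemma~\ref{tri} in the case $|C|=3$. But $y<\mu$. \qed

\subsection{One triangle}

Let the triangle be $T=\{1,2,3\}$. Lemma~\ref{tri} applies to it. Thus a real combination of $G_1,G_2,G_3$ has degree $\mu$ unless its three coefficients are equal. Let $C_i$ consist of $i$ and the bodies attached to it. By (\ref{cut}),
\[
\sum_{k\in C_i}w_k\approx G_i,\qquad w_1\approx w_2\approx w_3 .
\]
We shall use repeatedly that a pair with $x_{kl}\ge x$ and $y_{kl}>-x$ has $\deg Z_{kl}<x$.

Suppose that $C_i=\{i,k\}$. Then $W_{ki}\approx w_k\approx G_i-w_1$ and $w_{ki}\approx G_i-2w_1$. Call $k$ \emph{loose} if $y_{ki}\ge\mu$. In that case $2W_{ki}\approx w_{ki}+G_i$ has degree at most $y_{ki}$, so $ki$ is not close. Hence a loose body has $\deg Z_{kj}<x$ for all $j\in T$.

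By Lemma~\ref{att}, the sizes of the $C_i$ are $(2,2,1)$, $(2,2,2)$ or $(3,2,1)$.

\emph{Sizes $(2,2,1)$ or $(2,2,2)$.} Two of the attached bodies are loose. For sizes $(2,2,1)$ this follows from $w_1\approx G_3$. For sizes $(2,2,2)$ it holds because at most one of the $G_i-2w_1$ is $\approx0$. Let the loose bodies be $4\in C_1$ and $5\in C_2$.

As $w_{45}\approx G_1-G_2$, all $Z_{4j}$ and $Z_{5j}$ with $j\le5$ have degree less than $x$. But $x_{45}=x$. So $n=6$ and, say, $\deg Z_{56}\ge x$, which gives $w_5\approx w_6$. If $6\in C_3$, this contradicts $w_{56}\approx G_2-G_3$. Otherwise it contradicts $w_6\approx0$ and $w_5\approx G_2-G_3$.

\emph{Sizes $(3,2,1)$.} Let $C_1=\{1,4,6\}$ and $C_2=\{2,5\}$. Then $x=1$ and $3\zeta_1+2\zeta_2+\zeta_3=0$. Neither $\zeta_1$ nor $\zeta_2$ vanishes, since the ratios $a_i/a_j$ are not real.

We have $w_1\approx G_3$, so body $5$ is loose. As $\zeta_5\ne0$, one of $Z_{54},Z_{56}$ has degree at least $1$, say $Z_{54}$. Then $w_4\approx w_5\approx G_2-G_3$ and $w_6\approx G_1-G_2$. Hence
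\[
w_{46}\approx3G_2,\qquad w_{61}\approx2G_1,
\]
and $y_{6j}=\mu$ for all $j$. As $\zeta_6\ne0$, one of $Z_{61},Z_{64}$ has degree at least $1$. That pair is close, so its $W$ has degree greater than $\mu$. The equations for $w_4$ and $w_6$ now give $W_{14}\sim W_{46}\sim W_{61}$. By Lemma~\ref{tri}(i), both $a_1/a_2$ and $2a_1/(3a_2)$ are algebraic units, which is impossible.

\subsection{Two triangles}

Here $n=6$, and $T=\{1,2,3\}$ and $\{4,5,6\}$ are the two rows. By Lemma~\ref{att} we may assume that $4$ is attached to $1$ and $5$ to $2$. So both triangles have $x=1$, and all pairs between the rows are far, except possibly $14$, $25$ and $36$.

Put $b_i=1/r_{i,i+3}$. We have $w_{i,i+3}\sim2w_T$ and $u=6z_Tw_T+o(1)$. Also
\[
6z_T=\sum_iz_{i,i+3}=2\sum_iZ_{i,i+3}+O(\tau^{-2}).
\]
Therefore
\begin{equation}\label{prism}
u=\sum_ib_i\,(1+o(1))+o(1)=\tfrac12\sum_ib_i^{-2}(1+o(1))+o(1).
\end{equation}
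The equation for $w_i$ reads $b_i^3=\frac12-G_i/w_{i,i+3}+o(1)$.

If $\mu>1$, the $b_i$ have a common positive degree. Their leading coefficients satisfy $\sum\beta_i^3=0$ by Lemma~\ref{tri}, and $\sum\beta_i=0$ by (\ref{prism}). This forces $\beta_1\beta_2\beta_3=0$, a contradiction.

If $\mu\le1$, the limits $\beta_i$ of the $b_i$ satisfy $\beta_i^3=\frac12+\lambda a_i$ for some $\lambda$. Since $u>8$, the second formula in (\ref{prism}) shows that, say, $|\beta_1|<0.44$. Then $|\lambda a_1|<0.6$. By Lemma~\ref{tri}(i), $|\beta_2|^3$ and $|\beta_3|^3$ are less than $38$. So $u=\sum\beta_i<0.44+2\cdot3.4<8$.

\subsection{A larger component with several cells}

Let $K$ be the component and let $x_0<1$ be the smallest $x$ of its strokes. No pair in $K$ has larger $y$ than a stroke with $x=x_0$. So by the maximality of $M$, all pairs in $K$ have $x\ge x_0$. Bodies attached to cells with $x=x_0$ therefore lie outside $K$, and each is attached to only one body of $K$.

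Let $C$ be a cell with $x=x_0$. By (S3), a body outside $C$ has at most one stroke into $C$. By (S1), at least two bodies of $K$ then lie outside $C$.

Suppose that $|C|=3$. Then $|K|=5$, and the other two bodies of $K$ are joined to each other and each to one member of $C$. If this is the same member, Lemma~\ref{att} applies to $C$ and requires two bodies outside $K$, which is too many. Otherwise (S3) shows that the stroke between the two has $x=x_0$. Then only three points are occupied, contrary to Lemma~\ref{four}.

So all cells with $x=x_0$ have two bodies. Every stroke lies on a cycle, because a bridge would need three bodies on each side. By (S3) there are at least two such cells, and each needs an attached body. Hence $n=6$ and $K$ is a cycle $1234$ with $x_{23}=x_{41}=x_0<x_{12}=x_{34}$. We may assume that $5$ is attached to $2$, and $6$ to $1$ or $4$. The columns are $\{2,3,5\}$ and $\{1,4,6\}$.

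Take $\mu$ and $\approx$ from the cell $\{2,3\}$. Then $w_i\approx w_3\approx W_{32}$ for all $i\in K$. Applying (\ref{cut}) to the columns gives $w_5\approx w_6\approx-2w_3$, so $\mu=1$. From $w_5\approx W_{52}$ we get $c_{25}=2/3$, and likewise for body $6$. All other pairs between $K$ and $\{5,6\}$ have $c=0$. So $z_5\sim Z_{56}$ and $c_{56}=1/2$.

The four sides of $K$ are close, and
\[
r_{13}^2+r_{24}^2=r_{12}^2+r_{23}^2+r_{34}^2+r_{41}^2-(z_{14}+z_{32})(w_{12}+w_{34})=o(1).
\]
Thus $I_K=o(1)$, and $U_K=o(1)$ by (\ref{virial}). Three linked pairs remain, and $|u|<3$.

\subsection{A single cell of four or five bodies}

By Lemma~\ref{four}, the cell $K$ has $x=1$. Its bodies therefore lie in distinct columns, $y<-1$, and $I_K=o(1)$. If $|K|=n-1$, Lemma~\ref{out} gives $|u|<1$. So let $n=6$ and $K=\{1,2,3,4\}$.

\medskip\noindent\textbf{Case 1: $\Gamma=K\cup\{5\}$ is a row.} Then $\zeta_6=0$ and all $\omega_i$ are nonzero. No pair $5j$ is a stroke, so the $y_{5j}$ with $j\in K$ exceed $y$ and are all equal.

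Suppose that no body of $K$ lies in the column of $5$. If $y_{51}\ge-1$, then (\ref{cut}) for the $w$'s, applied to $\{5\}$ and to $K$, puts body $6$ in a column with $5$ and also with a body of $K$. This is impossible. Hence $y_{51}<-1$ and $I_\Gamma=o(1)$, and Lemma~\ref{out} gives $|u|<1$.

So assume that $\zeta_5=\zeta_1$. Then $Z_{51}$ and $W_{51}$ have larger degrees than $Z_{5j}$ and $W_{5j}$, respectively, for $j=2,3,4$.

If $\zeta_5\ne0$, the pair $56$ is far. So $z_5\sim Z_{51}$ and $w_5\sim W_{51}$, which gives $y_{51}=-1/2$. Then $I_\Gamma=I_K+\frac45(z_5-z_K)(w_5-w_K)$ has degree $1/2$, contrary to Lemma~\ref{out}.

If $\zeta_5=0$, we have
\[
w_6=W_{61}+W_{65}+O(\tau^{-2}),\qquad w_5=W_{51}(1+o(1))+W_{56}.
\]
If $W_{61}$ or $W_{65}$ had degree above $1$, we would get $x_{16}=x_{56}\ge x_{15}$. Then $\deg W_{51}>\deg W_{56}>1$, which is impossible. So all three have degree at most $1$. It follows that $z_6$ and $Z_{56}$ are $O(\tau^{-1})$ and that $x_{15}>-1$. One of $x_{16},x_{56}$ equals $-1$, and the other equals $x_{15}$.

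Now either $\deg W_{56}<1$ or $W_{56}\sim5w_5$. In both cases $\deg W_{51}=1$, so the pair $15$ is close. Therefore $z_5\sim Z_{51}$ has degree greater than $x_{15}$. This gives $x_{56}>x_{15}$, a contradiction.

\medskip\noindent\textbf{Case 2: $K$ is a row.} For $k=5,6$, let $k'$ be the body of $K$ in the column of $k$, or body $1$ if there is none. With $\{k,l\}=\{5,6\}$,
\begin{equation}\label{two}
z_k=Z_{kk'}+Z_{kl}+O(\tau^{-2}),\qquad w_k=W_{kk'}+W_{kl}+O(\tau^{-2}).
\end{equation}
If both $W_{kk'}$ are $O(\tau)$, then both $Z_{kk'}$ are $O(\tau^{-1})$, and (\ref{virial}) gives $U_K=o(1)$. In that situation
\begin{equation}\label{rest}
u=1/r_{55'}+1/r_{66'}+1/r_{56}+o(1).
\end{equation}

Suppose that $\zeta_5\ne\zeta_6$. If $\deg Z_{56}>1$, then $\deg W_{55'}>\deg Z_{55'}=\deg Z_{56}\ge\deg W_{56}$, contrary to (\ref{two}). So $W_{56}=O(\tau^{-1})$ and (\ref{rest}) holds. Now (\ref{two}) gives $c_{56}=1/2$, hence $\omega_5=\omega_6$ and $c_{55'}=c_{66'}=2/3$. So $|u|<3$.

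Suppose that $\zeta_5=\zeta_6$, and let $5'=6'=1$. If one of $W_{15},W_{56},W_{61}$ has degree above $1$, then $W_{15}\sim W_{56}\sim W_{61}$ and $x_{15}=x_{56}<-1$. Lemma~\ref{tri}(ii) and (\ref{two}) then give $x_{56}=\deg Z_{15}>-1$, which is absurd. So (\ref{rest}) holds, and none of the three pairs is close. Also $\omega_5\ne\omega_6$: otherwise $c_{15}=c_{16}=2/3$ and $x_{56}\le-1$, so $56$ would be close.

If one of the three pairs is not linked, then two are not. By (\ref{two}) the remaining $c$ is $1/2$ or $4/5$, so $|u|<1$.

Let all three be linked. Let $a_k$ and $a_k'$ be the leading coefficients of the $w$- and $z$-differences of the pairs $15,56,61$, in this order. Put $(\sigma_1,\sigma_2,\sigma_3)=(c_{15}-\frac23,\,c_{56}-\frac16,\,c_{61}-\frac23)$. The two $w$-equations and the difference of the two $z$-equations give
\[
\sigma_1a_1=\sigma_2a_2=\sigma_3a_3,\qquad 2\sigma_2a_2'=\sigma_1a_1'+\sigma_3a_3' .
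\]
If the $\sigma_k$ are nonzero, the ratios $\lambda_k=a_k'/a_k$ satisfy $2\lambda_2=\lambda_1+\lambda_3$. Then $\sum a_k=\sum a'_k=0$ gives $(\lambda_1-\lambda_2)(a_1-a_3)=0$. If $a_1=a_3$, then $\omega_1=0$, and Lemma~\ref{mid} gives $|u|<2.8$. In all other cases Lemma~\ref{three} applies and gives $|u|\le6$.

This completes the exclusion of $M>1$.

\section{The poles with small forces}\label{s:small}

Now all $Z_{ij}$ and $W_{ij}$ are $O(\tau)$, that is, $x+3y\ge-2$ and $3x+y\ge-2$ for all pairs. This has three consequences, which also hold with rows and columns exchanged.
\begin{itemize}
\item[(R1)] A pair in different columns is not close and has $W=O(\tau^{-1})$. It is linked exactly when $y=-1$.
\item[(R2)] By (\ref{cut}), the sum of the $w_i$ over a column is $O(\tau^{-1})$. In particular the $\omega_i$ in a column sum to zero.
\item[(R3)] Two bodies at the same point have $y>-1$. So no body in another column is linked to both.
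\end{itemize}

Let $X$ be the set of bodies with $\zeta_i\omega_i\ne0$, and suppose that $X$ is not empty. By (R2), a row that meets $X$ does so in at least two columns, and a column that meets $X$ does so in at least two rows.

If $X$ meets three columns, each contains two bodies of $X$ with opposite $\omega$'s. These values must be the same in all three columns. We call an arrangement with one body at each crossing of two rows and three columns a \emph{grid}. The case of three rows is symmetric.

Otherwise $X$ meets two rows and two columns. By (R2), the $2\times2$ matrix that counts its bodies is singular. So either all entries are $1$ (a \emph{rectangle}), or, up to symmetry, both rows are $(1,2)$ (a \emph{doubled grid}).

If $X$ is empty, we speak of a \emph{cross}.

\subsection{The rectangle}

The four points are $(\pm\zeta,\pm\omega)$. The remaining one or two bodies lie on the axes, and their points sum to zero. Unless they complete a grid, they are far from the rectangle, and the four sides have $c=1/2$.

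For $n=6$, the pair $56$ is not close, since no other pair is. The products of $1-2r_{56}^{-3}$ with $z_{56}$ and with $w_{56}$ are $O(\tau^{-2})$, so $c_{56}=1/2$. For either $n$ we get $|u|\le5\cdot2^{-1/3}<4$.

\subsection{The grid}

Let the rows be $\{1,2,3\}$ and $\{1',2',3'\}$, with columns $\{i,i'\}$. No pair is close, and $c_{ii'}=1/2$. Put $(a_1,a_2,a_3)=(\zeta_2-\zeta_3,\,\zeta_3-\zeta_1,\,\zeta_1-\zeta_2)$. By (R2), $ij$ is linked exactly when $i'j'$ is. If some pair in a row is not linked, then only one pair in each row is linked. It has $c=1/2$, and $|u|<4$. So assume that all pairs within the rows are linked.

We first restrict the $a_k$. By (\ref{test}), for any numbers $\xi,\eta$,
\[
\sum_k(\xi_kw_k+\eta_kz_k)=\sum_{k<l}\Bigl(\frac{\xi_k-\xi_l}{z_{kl}}+\frac{\eta_k-\eta_l}{w_{kl}}\Bigr)\frac1{r_{kl}},
\]
where $k,l$ run over all six bodies. Take $\xi_i=\xi_{i'}=z_i$, $\eta_i=w_{1i}$ and $\eta_{i'}=w_{1'i'}$. The left side equals
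\[
(z_1+z_2+z_3)(w_1+w_{1'})+\sum_iz_{i'i}w_{1'i'}=O(\tau^{-2}).
\]
The bracket on the right is $O(\tau^{-2})$ for pairs in a row or a column, and $1+O(\tau^{-2})$ for far pairs. So the leading terms of $1/r$ over the six far pairs cancel.

Since $r_{ij'}^2\sim-r_{ji'}^2$, the sums $1/r_{ij'}+1/r_{ji'}$ have nonzero leading coefficients $\alpha_k$. They satisfy $\sum\alpha_k=0$ and $\alpha_k^{-2}=\pm\lambda a_k$ with a common $\lambda$. Hence $\sum\pm\alpha_k^{-2}=0$.

If the three signs agree, then $\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1=0$, and the $|a_k|$ are equal. Otherwise we may reorder and rescale so that $\alpha_1+\alpha_2=1$ and $\alpha_1^{-2}+\alpha_2^{-2}=1$. Then $\alpha_1\alpha_2=-1\pm\sqrt2$, and $(|\alpha_1|^2,|\alpha_2|^2)$ is $(0.41\ldots,0.41\ldots)$ or $(4.54\ldots,1.28\ldots)$. In every case the largest $|a_k|$ is less than $3/2$ times the middle one and less than $5$ times the smallest.

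Now fix a row, and let $b_k$ be the limits of $1/r$ for its three pairs. The $z$-equations give $b_k^3=\frac13+\gamma/a_k$ for some $\gamma$. The $w$-differences sum to zero, so $\sum b_k^{-2}/a_k=0$. Therefore $\sum b_k=\frac13\sum b_k^{-2}$. We claim that this sum has modulus less than $2.9$. Let $|b_1|\ge|b_2|\ge|b_3|$.

If $|b_3|\le1/2$, then $|\gamma/a_3|\le11/24$. Hence
\[
\sum|b_k|\le\tfrac12+(49/48)^{1/3}+(21/8)^{1/3}<0.5+1.01+1.38<2.9 .
\]
If $|b_3|>1/2$ and the claim fails, then $\sum|b_k|^{-2}\ge8.7$ with each term below $4$. So $|b_1|^{-2}>0.7$ and $|b_2|^{-2}>2.35$. This gives $\sum|b_k|<1.2+2\cdot0.66$, a contradiction.

The claim shows that $|u|<2\cdot2.9+3\cdot2^{-1/3}<8.2$.

\subsection{The doubled grid}

Let the rows be $\{1,2,3\}$ and $\{4,5,6\}$, with columns $\{1,4\}$ and $\{2,3,5,6\}$. Then $c_{14}=1/2$. By (R3) and the equations for $z_1$ and $z_4$, we may assume that $c_{12}=c_{45}=2/3$ and $c_{13}=c_{46}=0$.

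Put $d=y_{23}+1>0$. Then $\deg Z_{31}=1-3d/2$ and $Z_{32}\sim z_3$. Hence
\[
x_{23}=1-3d,\qquad \deg r_{23}=-d,\qquad \deg W_{23}=4d-1,
\]
and so $d\le1/2$. The same reasoning applies to the pair $56$. These are the only close pairs, so $r_{56}\sim-r_{23}$ and both have the same $d$.

The sum of the equations for $w_2$ and $w_3$ shows that the four $c$'s between $\{2,3\}$ and $\{5,6\}$ add up to $1$. Let $ij$ be a linked pair among these. Write $\{2,3\}=\{i,k\}$ and $\{5,6\}=\{j,l\}$. Then $x_{kj}=x_{il}=1-3d$, so $c_{ij}+c_{kl}=1$.

Put $\varepsilon=\tau^{-3d/2}$. The equations for $z_3$ and $z_6$ give $Z_{32}/Z_{65}=1+O(\varepsilon)$. Next add the equations for $w_k$ and $w_l$. By (R2), $w_k+w_l=O(\tau^{d-1})$. The terms $W_{kj}$ and $W_{li}$ have degree $9d/2-2\le(4d-1)-3d/2$. Therefore $W_{ki}/W_{lj}=-1+O(\varepsilon)$.

From $r^{-4}=ZW$ and $z^4=Z/W^3$ it follows that $(r_{56}/r_{23})^4$ and $(z_{56}/z_{23})^4$ both have the form $\pm1+O(\varepsilon)$. Thus $r_{56}/r_{23}=-1+O(\varepsilon)$, and $1/r_{23}+1/r_{56}=o(1)$.

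If $kl$ is not linked, then $c_{ij}=1$. If it is linked, we claim that $c_{ij}=c_{kl}=1/2$. For $d<1/2$ this follows from the equations for $w_i$ and $w_k$. For $d=1/2$, the identity $z_{ki}-z_{lj}=z_{kl}-z_{ij}$ first gives $z_{ki}\sim z_{lj}$, hence $z_{ki}/z_{lj}=1+O(\varepsilon)$. It then gives $z_{kl}-z_{ij}=O(\tau^{-5/4})$. So $c_{kl}^2=c_{ij}^2$, and the claim follows.

There are at most five linked pairs, each with $|c|\le1$. Hence $|u|\le5$.

\subsection{The cross}

Let $H$ be the set of bodies with $\zeta\ne0$, let $V$ be the set with $\omega\ne0$, and let $N$ be the rest. We may assume that $|H|\ge|V|\ge2$. All pairs between $H$ and $V$ are far. A body of $H$ that is alone in its column has $w_i=O(\tau^{-1})$ by (R2).

\emph{Repeated points.} Suppose that a column in $H$ is $\{2,3\}$. By (R2) and (R3), $w_2\sim-w_3$ has degree above $-1$, so $c_{23}=1/2$. As $\zeta_2\ne0$, the bodies $2$ and $3$ are each linked to a body in another column. These two bodies are distinct, and their $w$'s have degree above $-1$. Since $|N|\le1$, they must form a second column of $H$. Then there are exactly five linked pairs, all with $c=1/2$, and no close pair. So $|u|<4$.

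Suppose that a column in $H$ is $\{2,3,4\}$. The remaining body $1$ of $H$ is linked to exactly one of these, say $2$. Then $w_2$ and $w_3+w_4$ are $O(\tau^{-1})$, while $\deg w_3>-1$. The equation for $z_3$ shows that $32$ or $34$ is close. So the $w$-equations give $W_{23}\sim W_{34}\sim W_{42}$. But $w_{23}\sim w_{42}$, contrary to Lemma~\ref{tri}(i).

\emph{Distinct points.} We may now assume that all bodies of $H\cup V$ have distinct points. Then $w_i=O(\tau^{-1})$ on $H$ and $z_i=O(\tau^{-1})$ on $V$. Only a pair in $N$ could be close, so none is. Write $u=u_H+u_V+u_N$. Here $u_H$, $u_V$ and $u_N$ are the limits of $\sum1/r$ over the pairs that meet $H$, meet $V$, and lie in $N$, respectively. We have three estimates; the first two also hold for $V$.

(1) If $H=\{1,2\}$, then $|u_H|<2.8$. Indeed, the $z$-equation of a body $k\in N$ gives $c_{1k}=c_{2k}$. By (R3), at most one such $k$ is linked to $H$. The equation for $z_1$ gives $2c_{12}+c_{1k}=1$, so Lemma~\ref{mid} applies. If $N$ is empty, then simply $c_{12}=1/2$.

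(2) If $|H|=3$ and no body of $N$ is linked to $H$, then $|u_H|\le3$. Indeed, each body of $H$ is linked to another one, so all three pairs have $y=-1$. The coefficients of $\tau$ in the $z$-equations and of $\tau^{-1}$ in the $w$-equations satisfy Lemma~\ref{three} with weights $1/3$.

(3) We have $|u_N|\le1$. To see this, let $N=\{k,l\}$ be linked, and put $c=c_{kl}$ and $x=x_{kl}=-y_{kl}\in(-1,1)$. One of the two bodies, say $k$, has $\deg z_k\ge x$. All $W_{kj}$ with $j\ne l$ then have degree below $-x$, so $w_k\sim c\,w_{kl}$. The symmetric argument now gives $z_k\sim c\,z_{kl}$. If $c\ne1$, then $\deg z_l=x$, so also $z_l\sim c\,z_{lk}$ and $c=1/2$.

For $n=5$ these estimates give $|u|<5.8$. For $n=6$ they give $|u|<6.6$, except in two cases. In the first, $|H|=3$ and the single body of $N$ is linked to $H$. Its $w$ is then $O(\tau^{-1})$, and alternative (a) of Theorem~\ref{poles} holds. In the second, $|H|=4$ and $V=\{5,6\}$. Then $c_{56}=1/2$ and $z_iw_i\sim r_{56}^{-4}$ for $i\in V$, and alternative (b) holds. In both cases all $z_iw_i$ are bounded. This proves Theorem~\ref{poles}. \qed

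\section{Proof of the main theorem}\label{s:end}

Some $r_{ij}$ is not constant on $\mathcal C$, so it has a pole. For $n=5$ this contradicts Theorem~\ref{poles}.

Let $n=6$. The function $R_i=z_iw_i$ satisfies $6R_i=\sum_jr_{ij}^2-u$. By Theorem~\ref{poles} it has no pole, so it is a constant. Its value is $|q_i|^2$ at every physical point of $\mathcal C$. At most one $R_i$ is zero. For that body $z_i=w_i=0$ on $\mathcal C$, because the physical points are Zariski dense. Let $m\in\{5,6\}$ be the number of bodies with $R_i>0$. For two of these,
\[
r_{ij}^2=R_i+R_j-R_iz_j/z_i-R_jz_i/z_j .
\]

Consider a place where some $r_{ij}$ has a zero. By Theorem~\ref{poles} no distance has a pole there. So the $m$ nonzero $z_i$ have the same degree. After rescaling, they and the $w_i=R_i/z_i$ have finite nonzero limits.

\emph{At most $m-2$ of these bodies have the same limit of $w$, and likewise of $z$.} Not all $m$ do, since $\sum w_i=0$. If $m-1$ do and $k$ is the remaining body, then $\sum z_i=\sum w_i=0$ gives $R_k=(m-1)\sum_{i\ne k}R_i$. At a physical point, however, $|q_k|^2=|\sum_{i\ne k}q_i|^2$ is strictly smaller than this, by the Cauchy--Schwarz inequality.

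Define $M$ and the strokes as in Section~\ref{s:large}. Since $ZW=r^{-4}$, we have $M>0$, so (S1)--(S3) hold. Every stroke has $y<0$. The bodies in a component $K$ of strokes therefore have the same limit of $w$, and $3\le|K|\le m-2$. Two bodies of $K$ have $x_{ij}=0$ if $R_i\ne R_j$, and $x_{ij}=y_{ij}<0$ if $R_i=R_j$.

If $|K|=3$, then Lemma~\ref{tri} applies, so its three $R_i$ are all distinct or all equal. If they are distinct, the ratios $a_i/a_j$ are real. If they are equal, the three quotients $z_{ij}/w_{ij}$ have the same limit, so the leading terms of the $G_i$ cancel. Both cases contradict that lemma. Hence $|K|=4$ and $m=6$. A zero of some $r_{ij}$ exists, so we conclude that all $R_i$ are positive. Thus alternative (b) of Theorem~\ref{poles} holds at every pole.

Call a body \emph{inner} if $R_i=2^{-4/3}$, and \emph{outer} otherwise. The distance between two outer bodies has no pole, so it is constant. As all pairs in $K$ are close, $K$ contains at most one outer body. If it contained one, that body would have strokes with $x=0$ to two inner bodies. By (S2) these two would also have $x=0$, which is false. So at every zero of a distance there are four inner bodies with a common limit of $w$, and hence also of $z$.

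Since $\sum R_i=u>8.2$, an outer body $h$ exists. If it were the only one, a physical point would have $|q_h|>2.4$ and $r_{hj}>1.7$ for all $j$. This contradicts $|q_h|\le\sum_jr_{hj}^{-2}$. So there are exactly four inner bodies.

Take any pole of a distance and a body $j$ in its set $V$. Then $j$ is inner and $r_{hj}$ has a pole, so $r_{hj}$ also has a zero. At that zero, $h$ has the same limit of $z$ or of $w$ as $j$, and hence as all four inner bodies. This gives five bodies with a common limit, whereas at most $m-2=4$ are possible. The curve $\mathcal C$ does not exist, and Theorem~\ref{main} follows. \qed

\end{document}
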